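\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title[]{The Green--Wasserstein Inequality\\ by Deleting the Nearest Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Green energy, Wasserstein distance, Kantorovich potential, electrostatic inequality.}
\subjclass[2020]{31C12, 49Q22.}

\begin{abstract}
Let $G$ be the mean-zero Green's function of the Laplacian on a closed manifold $M$ of dimension $d \geq 3$. Steinerberger showed that all $x_1, \dots, x_n \in M$ satisfy
$$ W_2\left( \frac{1}{n} \sum_{k=1}^{n}{\delta_{x_k}}, dx\right) \lesssim_M  \frac{1}{n^{1/d}} +  \frac{1}{n} \Bigg| \sum_{k \neq \ell}G(x_k, x_{\ell})\Bigg|^{1/2},$$
and that for $d=2$ the same holds with an extra factor $\sqrt{\log n}$ in the first term. We give a short proof that does not smooth the point masses and uses neither the heat kernel nor a comparison of $W_2$ with $\dot H^{-1}$. At every point of $M$ we delete the largest term from the potential of the charges. Completing one square, formed from what is left and a Kantorovich potential, then gives the inequality. The argument also covers the Coulomb kernel on $\mathbb{S}^d$.
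\end{abstract}

\maketitle

\section{Introduction}
An old way of spreading points over a space is to treat them as equal charges and minimize their energy. Let $M$ be a smooth, compact, connected Riemannian manifold of dimension $d \geq 2$ without boundary. We scale the metric so that the volume measure $dx$ has mass 1, which affects only the constants below. The potential of a unit charge at $x$ is then the Green's function, given by
$$ -\Delta_y G(x,y) = \delta_x - 1 \qquad \mbox{and} \qquad \int_M G(x,y)\, dy = 0.$$
To points $x_1, \dots, x_n \in M$ we attach their Green energy and their empirical measure,
$$ E = \sum_{k \neq \ell} G(x_k, x_{\ell}) \qquad \mbox{and} \qquad \mu = \frac{1}{n} \sum_{k=1}^{n} \delta_{x_k}.$$
Beltr\'an, Corral and Criado del Rey \cite{carlos} proved that $\mu$ tends weakly to $dx$ along minimizers of $E$. Steinerberger \cite{stein} obtained a rate, optimal for $d \geq 3$, from an inequality that holds for every configuration: the energy controls the cost of transporting $\mu$ to $dx$. This paper gives a simpler proof of his inequality.

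\section{Main Result}
\subsection{Main Result.} We write $|x-y|$ for geodesic distance, $\| \cdot \|$ for the Euclidean norm, and $A \lesssim B$ if $A \leq CB$ with $C>0$ depending only on $M$. The quadratic Wasserstein distance is given by
$$ W_2(\mu, dx)^2 = \inf_{\gamma} \int_{M \times M} |x-y|^2 \, d\gamma(x,y),$$
where $\gamma$ runs over the couplings of $dx$ and $\mu$. The error term will be
$$ \varepsilon_n = n^{-2/d} \quad \mbox{if}~d \geq 3 \qquad \mbox{and} \qquad \varepsilon_n = \frac{1 + \log n}{n} \quad \mbox{if}~d = 2.$$

\begin{theorem}[Steinerberger \cite{stein}] There is a constant $C>0$, depending only on $M$, such that for all $n \geq 1$ and all $x_1, \dots, x_n \in M$
\begin{equation} \label{signed}
 W_2(\mu, dx)^2 \lesssim \frac{E}{n^2} + C \varepsilon_n.
\end{equation}
In particular,
$$ W_2(\mu, dx) \lesssim \frac{1}{n} \Bigg| \sum_{k \neq \ell} G(x_k, x_{\ell})\Bigg|^{1/2} + \begin{cases} n^{-1/d} \quad &\mbox{if}~d \geq 3, \\ n^{-1/2}\sqrt{\log n} \quad &\mbox{if}~d=2,~n \geq 2. \end{cases}$$
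\end{theorem}

The second estimate is \cite[Theorem 1]{stein}. The first, which keeps the sign of $E$, is implicit in the proof given there. It contains both of the consequences for minimal energy that are drawn in that paper.

\begin{corollary}[\cite{stein}] Every configuration has $E \gtrsim -n^2 \varepsilon_n$, and every minimizer of $E$ has $W_2(\mu, dx) \lesssim \sqrt{\varepsilon_n}$.
\end{corollary}

Our argument tolerates a zeroth order term in the operator. It therefore also proves \cite[Theorem 2]{stein}, again with the sign of the energy kept.

\begin{theorem}[Steinerberger \cite{stein}] Let $d \geq 3$, let $dx$ be the uniform probability measure on the unit sphere $\mathbb{S}^d$ and let $c_d = \int_{\mathbb{S}^d} \|x-y\|^{2-d} dx$. There is a constant $C>0$, depending only on $d$, such that for all $x_1, \dots, x_n \in \mathbb{S}^d$
$$ W_2(\mu, dx)^2 \lesssim \frac{1}{n^2} \sum_{k \neq \ell} \left( \frac{1}{\|x_k - x_{\ell}\|^{d-2}} - c_d \right) + \frac{C}{n^{2/d}}.$$
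\end{theorem}

\subsection{Related results.} The obstacle in Theorem 1 is that the potential of $\mu$ has infinite Dirichlet energy. The usual remedy is to smear out each charge, as in the work of Rougerie \& Serfaty \cite{rou}, Chafa\"i, Hardy \& Ma\"ida \cite{ch} and Garc\'ia-Zelada \cite{garcia}. Steinerberger does so with the heat kernel. He uses Aronson's Gaussian bound to estimate the cost of smearing and the self-energy of a smeared charge, follows each pair interaction along the heat flow, and passes from $\dot H^{-1}$ to $W_2$ by an inequality of Peyre \cite{peyre}. That inequality is in turn proved with the Benamou--Brenier formula, or with Kantorovich duality and the Hamilton--Jacobi equation (see Ledoux \cite{ledoux} and Borda \& Cuenin \cite{borda}).

None of these estimates is needed here. We leave the charges alone and work with
$$ \sum_{k=1}^{n} G(x_k, x) - \max\big\{0, G(x_1, x), \dots, G(x_n, x) \big\},$$
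which is, roughly, the potential of all charges but the one nearest to $x$. This function is Lipschitz, its Laplacian is bounded above, and its values at $x_1, \dots, x_n$ add up to exactly $E$. The only error term is the integral of the deleted maximum.

The device of omitting the nearest charge, together with the superharmonicity of what remains, is borrowed from the electrostatic inequalities used for the stability of matter: see Baxter \cite{baxter}, Lieb \& Yau \cite{liebyau} and \cite[Chapter 5]{liebseiringer}, as well as Stuart \cite{stuart} for asymptotically Euclidean manifolds. That the Dirichlet energy of a Kantorovich potential is controlled by the transport cost is familiar from the theorems of Brenier and McCann (see \cite{villani}). What we add is the observation that both functions are minima of smooth functions whose Laplacians are bounded above. Their sum can thus be tested directly against the singular potential of $\mu$.

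\subsection{An Application to Surfaces.} Gw\'o\'zd\'z \cite{gwozdz} showed that the factor $\sqrt{\log n}$ in Theorem 1 cannot be dropped, and noted that this does not exclude a bound in terms of a renormalized energy. Shifting the deleted maximum by a constant gives such a bound: for $d=2$,
\begin{equation} \label{surface}
 W_2(\mu, dx)^2 \lesssim \frac{1}{n^2} \left( E + \frac{n \log n}{4\pi} \right) + \frac{C}{n}.
\end{equation}
We verify this at the end of the paper.

\section{Proofs}
\subsection{Proof of Theorem 1.} If two of the points coincide, then $E = +\infty$, so we take them to be distinct. We quote two textbook facts.

\smallskip
\textit{The singularity of $G$} \cite[Theorem 4.13 and its proof]{aubin}. The function $G$ is smooth off the diagonal, tends to $+\infty$ at the diagonal, and satisfies
\begin{equation} \label{size}
 |G(x,y)| \lesssim \begin{cases} |x-y|^{2-d} &\mbox{if}~d \geq 3, \\ 1 + \left| \log |x-y| \right| &\mbox{if}~d=2, \end{cases} \qquad \quad |\nabla_y G(x,y)| \lesssim |x-y|^{1-d}.
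\end{equation}
In particular $G(x, \cdot) \in W^{1,1}(M)$, so the equation defining $G$ extends by approximation from smooth to Lipschitz test functions $\phi$:
\begin{equation} \label{green}
 \int_M \left\langle \nabla_y G(x,y), \nabla \phi(y) \right\rangle dy = \phi(x) - \int_M \phi(y) \, dy.
\end{equation}

\textit{Kantorovich duality} \cite[Theorem 5.10]{villani}. For every continuous cost $q$ on $M \times M$ there are real numbers $a_1, \dots, a_n$ and a coupling $\gamma$ of $dx$ and $\mu$ such that
\begin{equation} \label{dual}
 f(x) := \min_{1 \leq j \leq n} \big( q(x, x_j) + a_j \big) = q(x, x_k) + a_k \qquad \mbox{for $\gamma$-a.e.}~(x, x_k).
\end{equation}

We also use that a minimum of superharmonic functions is superharmonic. This is classical; we include a proof of the form we need.

\begin{lemma} Suppose that $\phi: M \rightarrow \mathbb{R}$ is, near each point, the minimum of finitely many smooth functions $\phi_j$ with $\Delta \phi_j \leq A$. Then $\phi$ is Lipschitz and
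$$ - \int_M \left\langle \nabla h, \nabla \phi \right\rangle dx \leq A \int_M h \, dx \qquad \mbox{for all}~0 \leq h \in W^{1,1}(M).$$
\end{lemma}
\begin{proof} The Lipschitz property is clear. Locally, $\phi$ is the uniform limit as $\beta \rightarrow \infty$ of $\psi = -\beta^{-1} \log \sum_j e^{-\beta \phi_j}$. The weights $p_j = e^{\beta(\psi - \phi_j)}$ add up to 1, and
$$ \Delta \psi = \sum_j p_j \Delta \phi_j - \beta \sum_j p_j |\nabla \phi_j - \nabla \psi|^2 \leq A.$$
Hence $\Delta \phi \leq A$ as a distribution, which is the claim for smooth $h$. Since $\nabla \phi$ is bounded, the general case follows by density.
\end{proof}

\begin{proof}[Proof of Theorem 1] \textit{1. The transport cost.} Fix a smooth embedding $\iota$ of $M$ in a Euclidean space (it need not be isometric) and let $q(x,y) = \eta \| \iota(x) - \iota(y)\|^2$. By compactness, we can choose $\eta = \eta(M) > 0$ small enough that
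$$ |\nabla_x q|^2 \leq q \qquad \mbox{and} \qquad \Delta_x q \leq 1.$$
Take $f$ and $\gamma$ from \eqref{dual} and set $T = \int q \, d\gamma$. Since $\iota$ is bi-Lipschitz, $W_2(\mu, dx)^2 \lesssim T$. We claim that
\begin{equation} \label{transport}
 \int_M |\nabla f|^2 dx \leq T \leq \int_M f \, dx - \int_M f \, d\mu.
\end{equation}
Indeed, for $\gamma$-a.e. $(x,x_k)$ the Lipschitz function $f$ is differentiable at $x$ and is touched there from above by $q(\cdot, x_k) + a_k$. Thus $|\nabla f(x)|^2 = |\nabla_x q(x,x_k)|^2 \leq q(x,x_k)$, and integrating against $\gamma$ gives the first inequality. For the second, integrate \eqref{dual} against $\gamma$ and use $f(x_k) \leq a_k$.

\smallskip
\textit{2. Deleting the nearest charge.} Write $g_k = G(x_k, \cdot)$ and $g_0 = 0$, and define
$$ U = \frac{1}{n} \sum_{k=1}^{n} g_k, \qquad h = \frac{1}{n} \max_{0 \leq k \leq n} g_k, \qquad u = U - h = \min_{0 \leq k \leq n} \frac{1}{n} \sum_{\ell \neq k} g_{\ell}.$$
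Then $0 \leq h \in W^{1,1}(M)$. Away from $x_1, \dots, x_n$, each function in the last minimum is smooth with Laplacian at most 1. Near $x_k$, the maximum is attained by $g_k$, so $u$ equals the single function $n^{-1}\sum_{\ell \neq k} g_{\ell}$, which is smooth across $x_k$ with Laplacian $1 - 1/n$. Evaluating it at $x_k$, and recalling that $U$ has mean 0, we obtain
\begin{equation} \label{energy}
 \int_M u \, d\mu - \int_M u \, dx = \frac{E}{n^2} + \int_M h \, dx.
\end{equation}

\textit{3. Completing the square.} A sum of two minima is the minimum of the pairwise sums, so the Lemma applies to $\phi = u + f$ with $A=2$. We use $|\nabla u + \frac12 \nabla f|^2 \geq 0$, then \eqref{green} and the Lemma, and finally \eqref{transport} and \eqref{energy}:
\begin{align*}
 -\frac14 \int_M |\nabla f|^2 dx \leq \int_M \left\langle \nabla u, \nabla \phi \right\rangle dx &= \int_M \left\langle \nabla U, \nabla \phi \right\rangle dx - \int_M \left\langle \nabla h, \nabla \phi \right\rangle dx \\
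 &\leq \int_M \phi \, d\mu - \int_M \phi \, dx + 2 \int_M h \, dx \\
 &\leq \frac{E}{n^2} - T + 3 \int_M h \, dx.
\end{align*}
By \eqref{transport} the left-hand side is at least $-T/4$, and therefore
\begin{equation} \label{main}
 \frac34\, T \leq \frac{E}{n^2} + 3 \int_M h \, dx.
\end{equation}

\textit{4. The size of $h$.} Let $r = n^{-1/d}$ and split each $g_k$ into its parts outside and inside the ball $B(x_k, r)$. For $d \geq 3$, the bound \eqref{size} and polar coordinates give
$$ \int_M h \, dx \leq \frac{1}{n} \sup_{|x-y| \geq r} |G(x,y)| + \frac{1}{n} \sum_{k=1}^{n} \int_{B(x_k, r)} |g_k| \, dx \lesssim \frac{r^{2-d}}{n} + r^2 = 2 n^{-2/d},$$
an empty supremum being 0. For $d=2$, both terms acquire a factor $1 + \log(1/r)$. In either case $\int_M h \, dx \lesssim \varepsilon_n$, so \eqref{main} gives \eqref{signed}. Taking square roots gives the second estimate.
\end{proof}

\subsection{Proof of the Corollary.}
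\begin{proof} The right-hand side of \eqref{signed} cannot be negative, which is the lower bound on $E$. The average of $E$ over $M^n$ is 0, so a minimizer has $E \leq 0$ and \eqref{signed} yields $W_2(\mu, dx)^2 \lesssim \varepsilon_n$.
\end{proof}

\subsection{Proof of Theorem 2.} The Coulomb kernel on the sphere is a multiple of the Green's function of the conformal Laplacian $-\Delta + \lambda$, where $\lambda = d(d-2)/4$. We repeat the argument for this operator.

\begin{proof} As a function of $y \in \mathbb{S}^d$, the quantity $s = \|x-y\|^2$ satisfies $|\nabla s|^2 = s(4-s)$ and $\Delta s = d(2-s)$. It follows that $(-\Delta + \lambda) s^{1-d/2} = 0$ for $y \neq x$. By Green's formula, the distribution $(-\Delta + \lambda) s^{1-d/2}$ is a multiple of $\delta_x$, and testing against 1 shows that the factor is $\lambda c_d$. Thus
$$ K(x,y) = \frac{\|x-y\|^{2-d} - c_d}{\lambda c_d} \qquad \mbox{satisfies} \qquad (-\Delta_y + \lambda) K(x,y) = \delta_x - 1.$$
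This kernel has mean 0, tends to $+\infty$ at the diagonal and obeys \eqref{size}. Define $E, U, h, u$ with $K$ in place of $G$, and let
$$ Q(v,w) = \int_{\mathbb{S}^d} \big( \left\langle \nabla v, \nabla w \right\rangle + \lambda v w \big) \, dx.$$
Then $Q(U, \phi) = \int \phi \, d\mu - \int \phi \, dx$ for Lipschitz $\phi$. Steps 2 and 4 hold with $\Delta - \lambda$ in place of $\Delta$. So does the Lemma, with the conclusion $-Q(h, \phi) \leq A \int h \, dx$: in its proof we now have $\Delta \psi \leq A + \lambda \sum_j p_j \phi_j$, and $\sum_j p_j \phi_j \rightarrow \phi$ boundedly.

In Step 1, take $\eta$ so small that also $\lambda q \leq 1$, and add a common constant to the $a_k$ so that $f$ has mean 0. The oscillation of $f$ is at most $\max q$. Hence $q(\cdot, x_k) + a_k \geq f \geq -1/\lambda$, and so $(\Delta - \lambda)(q(\cdot, x_k) + a_k) \leq 2$. The Poincar\'e inequality and \eqref{transport} give $\theta\, Q(f,f) \leq T$ for some $\theta \in (0,1]$ depending only on $d$. Step 3, with $\phi = u + \theta f$ and $A = 3$, now reads
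$$ -\frac{\theta T}{4} \leq -\frac{\theta^2}{4} Q(f,f) \leq Q(u, \phi) = Q(U, \phi) - Q(h, \phi) \leq \frac{E}{n^2} - \theta T + 4 \int_{\mathbb{S}^d} h \, dx.$$
Since $W_2(\mu, dx)^2 \lesssim T$ and $\int h \, dx \lesssim n^{-2/d}$, the result follows.
\end{proof}

It remains to justify the refinement for surfaces.

\begin{proof}[Proof of \eqref{surface}] For $d=2$, the construction of $G$ in \cite{aubin} gives the more precise bound $G(x,y) \leq -(2\pi)^{-1} \log |x-y| + C_0$. Put $L = (4\pi)^{-1} \log n + C_0$ and run the proof of Theorem 1 with
$$ h = \frac{1}{n} \max \left\{ 0, g_1 - L, \dots, g_n - L \right\}.$$
Each value $u(x_k)$ increases by $L/n$, so $L/n$ is added to the right-hand sides of \eqref{energy} and \eqref{main}; nothing else changes in Steps 1--3. With $r = n^{-1/2}$, Step 4 is replaced by
\[ \int_M h \, dx \leq \frac{1}{2 \pi n} \sum_{k=1}^{n} \int_{B(x_k, r)} \log \frac{r}{|x-x_k|} \, dx \lesssim r^2 = \frac{1}{n}. \qedhere \]
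\end{proof}

\end{document}
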